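\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
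\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Spectral conditions on Lie and Jordan algebras]{Spectral conditions on Lie and Jordan algebras containing a compact operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lie algebra, Jordan algebra or Lie triple system of bounded operators has a nontrivial invariant subspace if its norm closure contains a nonzero compact operator and one non-scalar element $T$ satisfies $r(T+B)\le Cr(B)+o(\|B\|^{1/2})$, or $r(TB)\le Cr(B)$, for all elements $B$. The error term is sharp. For systems of compact operators we characterize triangularizability, and show that submultiplicative spectrum implies it. The main tool is that every Lie algebra of bounded operators with a nonzero Volterra ideal is reducible. We also prove that in infinite dimensions every nonzero ideal of an irreducible Lie algebra of compact operators is irreducible, which answers a question of Shulman and Turovskii.
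\end{abstract}

\keywords{Invariant subspaces, spectral radius, compact operators, Lie algebras, Jordan algebras, Lie triple systems}
\subjclass[2020]{Primary 47A15, 47A10; Secondary 47L70, 17B65}

\maketitle

\section{Introduction}

The eigenvalues of triangular matrices add and multiply along the diagonal. Since the work of Motzkin and Taussky \cite{MT}, it has been asked when behaviour of this kind forces a family of operators to have invariant subspaces. A family has \emph{subadditive spectrum} if $\sigma(A+B)\subseteq\sigma(A)+\sigma(B)$ for all its members $A$ and $B$, and \emph{submultiplicative spectrum} if $\sigma(AB)\subseteq\sigma(A)\sigma(B)$. The theory for semigroups is presented in \cite{RR}. Kennedy and Radjavi \cite{KR} proved that a Lie or Jordan algebra of compact operators is triangularizable if it has subadditive spectrum, and reducible if it has submultiplicative spectrum.

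These theorems require every operator to be compact and every pair to satisfy the spectral condition. Lomonosov's theorem \cite{Lom} suggests that one compact operator should be enough for reducibility. We show that it is, and that the spectral condition is needed for only one element, in the following weak form.

\begin{defn}\label{def}
Let $\cS$ be a linear space of bounded operators. An operator $T$ has a \emph{spectral bound} on $\cS$ if there is a constant $C\ge0$ such that either
\begin{equation}\label{add}
r(T+B)\le C\,r(B)+\omega(\|B\|)\quad\text{for all }B\in\cS,
\end{equation}
where $\omega$ is a nondecreasing function with $\omega(t)=o(t^{1/2})$ as $t\to\infty$, or
\begin{equation}\label{mult}
r(TB)\le C\,r(B)\quad\text{for all }B\in\cS.
\end{equation}
\end{defn}

\begin{rem*}
If the spectrum, or just the spectral radius, is subadditive or submultiplicative on $\cS$, then every element of $\cS$ has a spectral bound. If $\cS$ has $T$-stable spectrum in the sense of \cite{KR}, then \eqref{add} holds with $C=1$ and $\omega=0$.
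\end{rem*}

We work with Lie triple systems, which include both Lie and Jordan algebras. Our main result, Theorem \ref{main}, is that \emph{a Lie triple system of bounded operators is reducible if its norm closure contains a nonzero compact operator and some non-scalar element has a spectral bound on it}.

The compact operator cannot be omitted, as the span of an operator without invariant subspaces \cite{Read} shows. Neither can the triple product, since there are irreducible linear spaces of nilpotent matrices \cite[Section 1]{KR}. The next example shows that $o(t^{1/2})$ cannot be replaced by $O(t^{1/2})$.

\begin{example}\label{ex}
Let $\mathcal H$ be an infinite-dimensional Hilbert space. Let $\cL$ consist of the operators $B=B_1\otimes1+1\otimes B_2$ on $\C^2\otimes\mathcal H$ with $B_1\in\mathfrak{sl}_2$ and $B_2$ compact. This is an irreducible Lie algebra containing nonzero compact operators. We have $\|B_1\|\le\|B\|$, and $r(B_i)\le r(B)$ because $\sigma(B)=\sigma(B_1)+\sigma(B_2)$. On $\mathfrak{sl}_2$ we have $r(A)^2=\frac12|\tr(A^2)|$. Hence every $T=T_1\otimes1$ in $\cL$ satisfies
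\[
r(T+B)\le r(T_1+B_1)+r(B_2)\le r(T)+2r(B)+(2\|T\|\|B\|)^{1/2}.
\]
\end{example}

When all the operators are compact, we determine exactly which elements have a spectral bound (Theorem \ref{local}) and deduce criteria for triangularizability. In particular, submultiplicative spectrum implies triangularizability, and not only reducibility.

The closest earlier results, besides \cite{KR}, are in two papers. Shulman and Turovskii \cite{ST2} proved that a Lie algebra of compact operators is triangularizable if and only if the spectral radius is subadditive on it, and that it is reducible if it has a nonzero ideal of quasinilpotent operators. Kennedy, Shulman and Turovskii \cite{KST} gave further criteria for Lie algebras in terms of finite-rank elements. They also triangularized Lie triple systems of compact quasinilpotent operators, and proved the ideal theorem for Jordan algebras. All of these theorems concern families consisting entirely of compact operators. In the setting of Banach algebras, spectral conditions on a single element go back to Zem\'anek and Aupetit; see \cite[Chapter 5]{Aup}.

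We first show that a spectral bound gives a trace condition. We then prove that the bounded operators normalizing a nonzero algebra of compact quasinilpotent operators have a common invariant subspace (Theorem \ref{norm}). This removes the compactness of the ambient algebra from the ideal theorems just mentioned, and allows us to pass from traces to invariant subspaces. In the last section we answer affirmatively a question of Shulman and Turovskii, recorded in \cite[Section 4]{KR}: a closed Lie algebra of compact operators is reducible whenever its ideal of finite-rank operators is. Together with a theorem of Baranov, this identifies the finite-rank ideal of every closed irreducible Lie algebra of compact operators in infinite dimensions.

\section{Preliminaries}

Throughout, $\cX$ is a complex Banach space and $\cB(\cX)$ is the algebra of bounded operators on it. Closures are taken in norm, and invariant subspaces are closed. The word \emph{algebra} alone means an associative algebra, not necessarily unital. An operator is \emph{Volterra} if it is compact and quasinilpotent, and a family is Volterra if all its members are.

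A \emph{Lie triple system} is a linear space $\cS\subseteq\cB(\cX)$ closed under $[[A,B],C]$. An \emph{ideal} of $\cS$ is a linear subspace $\cI$ with $[[\cI,\cS],\cS]\subseteq\cI$. With $\{A,B\}=AB+BA$ we have
\[
[[A,B],C]=\{A,\{B,C\}\}-\{B,\{A,C\}\}.
\]
So Jordan algebras are Lie triple systems, and Jordan ideals are ideals in this sense.

An operator $T$ \emph{normalizes} a linear space $\cA$ if $[T,\cA]\subseteq\cA$. It then normalizes the closure of $\cA$ and the algebra generated by $\cA$, and it leaves the common kernel of $\cA$ invariant. If $\cA$ is closed, then $T$ normalizes $\cA$ if and only if $e^{tT}\cA e^{-tT}=\cA$ for all $t\in\C$.

A \emph{gap} of a family of operators is a quotient $\cM/\cN$, where $\cN\subsetneq\cM$ are invariant subspaces with no invariant subspace strictly between them. A hat denotes the operator or family induced on a gap. The induced family is irreducible. If all gaps are one-dimensional, then the family is triangularizable.

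We use the following standard facts; see \cite{Aup}.
\begin{itemize}
\item The spectral radius is upper semicontinuous. If $A_k\to A$, then every isolated point of $\sigma(A)$ has modulus at most $\liminf r(A_k)$. In particular, a limit of Volterra operators is Volterra.
\item If $\sigma(A)$ is countable, then its complement is connected. Hence every invariant subspace of $A$ is invariant under the holomorphic functional calculus of $A$.
\item If $f\colon\C\to\cB(\cX)$ is entire, then $\log r(f(z))$ is subharmonic, by Vesentini's theorem. Hence $f(z)$ is quasinilpotent either for all $z$ or only on a set of planar measure zero.
\end{itemize}

Finitely many finite-rank operators can be written as $F_i\oplus0$, with all the $F_i$ acting on one finite-dimensional space, and so they may be treated as matrices. We use Cartan's criterion in this form: if a Lie algebra $\fg$ of matrices satisfies $\tr(AB)=0$ for all $A\in\fg$ and $B\in[\fg,\fg]$, then $\fg$ is solvable and $[\fg,\fg]$ consists of nilpotent matrices.

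The next lemma follows from Ringrose's theorem \cite[Chapter 7]{RR} on refining the given chain to a triangularizing chain for $K$.

\begin{lem}\label{ring}
Let $\cC$ be a maximal chain of invariant subspaces of a family of operators, and let $K$ be a compact operator leaving the members of $\cC$ invariant. Then every nonzero point of $\sigma(K)$ lies in $\sigma(\hat K)$ for the gap between some two consecutive members of $\cC$.
\end{lem}

We also need the following theorems of Turovskii \cite{Tur} and of Shulman and Turovskii \cite{ST1}, respectively.

\begin{thm}\label{tur}
A Volterra semigroup on a space of dimension greater than one is reducible.
\end{thm}

\begin{thm}\label{st}
A Volterra Lie algebra is triangularizable, and hence generates a Volterra algebra.
\end{thm}

\section{Operators with a Spectral Bound}

The first lemma is a quantitative version of the trace identities in \cite[Lemma 4.2]{ST2} and \cite[Section 3]{KR}.

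\begin{lem}\label{growth}
Let $T$ be bounded, let $E$ be nilpotent and of finite rank, and let $n\ge1$. If $r(T+\lambda E)=o(|\lambda|^{n/(n+1)})$ as $|\lambda|\to\infty$, then $\tr(TE^n)=0$.
\end{lem}

\begin{proof}
Let $d$ be the rank of $E$ and let $\varepsilon>0$. Choose $\lambda_0>0$ such that $r(T+\lambda E)\le\varepsilon|\lambda|^{n/(n+1)}$ for $|\lambda|\ge\lambda_0$. Let $|z|>\|T\|+\lambda_0\|E\|$, and let $\mu$ be a nonzero eigenvalue of $(z-T)^{-1}E$. Then $z\in\sigma(T+\mu^{-1}E)$. This forces $|\mu|^{-1}\ge\lambda_0$, and hence $|\mu|^n\le(\varepsilon/|z|)^{n+1}$. Therefore
\[
\bigl|\tr\bigl(((z-T)^{-1}E)^n\bigr)\bigr|\le d\,\varepsilon^{n+1}|z|^{-n-1}.
\]
Since $\tr(E^n)=0$, the Neumann series shows that this trace equals
\[
n\tr(TE^n)z^{-n-1}+O(|z|^{-n-2}).
\]
Thus $n|\tr(TE^n)|\le d\varepsilon^{n+1}$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{lem}\label{trace}
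Suppose that $T$ has a spectral bound on a linear space $\cS$, and let $E\in\overline\cS$ be nilpotent.
\begin{enumerate}
\item If $E$ has finite rank, then $\tr(TE)=0$.
\item If $T$ and $E$ generate a finite-dimensional algebra, then $\tr(TE|_\cY)=0$ for every finite-dimensional subspace $\cY$ invariant under both.
\end{enumerate}
\end{lem}

\begin{proof}
Take $B_k\in\cS$ with $B_k\to E$, so that $r(B_k)\to0$. Suppose \eqref{mult} holds. In both cases $\sigma(TE)$ is finite, so $r(TE)\le\liminf r(TB_k)=0$, and the conclusion follows.

Suppose \eqref{add} holds. Applying it to $\lambda B_k$, we see that the isolated points of $\sigma(T+\lambda E)$ have modulus at most $\omega(|\lambda|\|E\|+1)$. In case (1), all points of this spectrum of modulus greater than $r(T)$ are isolated. In case (2), all its points are isolated. Hence $r(T+\lambda E)=o(|\lambda|^{1/2})$. Now apply Lemma \ref{growth} with $n=1$, to $T$ and $E$ or to their restrictions to $\cY$.
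\end{proof}

\section{Operators Normalizing a Volterra Algebra}

In this section the normalizing operators are only assumed to be bounded. We use the familiar device of extracting finite-rank operators from the powers of a compact operator (see \cite{RR}). If $K$ is compact and $r(K)>0$, then the sequence $K^n/\|K^n\|$ is precompact, and its limit points have finite rank. Indeed, let $P$ be the Riesz projection for the eigenvalues of modulus $r(K)$. Then $K^n(1-P)/\|K^n\|\to0$, while $K^nP/\|K^n\|$ is a bounded sequence in the finite-dimensional space $P\cB(\cX)P$.

\begin{lem}\label{exp}
Let $T$ normalize a closed Volterra algebra $\cA$. Then $e^TA$ is quasinilpotent for every $A\in\cA$.
\end{lem}

\begin{proof}
Suppose that $r(e^TA)>0$. By Lemma \ref{ring}, the same is true on some gap of $\{T\}\cup\cA$. The closure of $\hat\cA$ is a Volterra algebra normalized by $\hat T$. So we may assume that $\{T\}\cup\cA$ is irreducible.

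For $s\in\C$, put $\cA_s=e^{sT}\cA=\cA e^{sT}$. These spaces are closed, and $\cA_s\cA_t\subseteq\cA_{s+t}$. Let $\Sigma$ be their union. The common kernel of $\cA$ is invariant and proper, hence zero. For $x\ne0$, the closed span of $\Sigma x$ is therefore nonzero. It is invariant under $\cA$ and under every $e^{sT}$, so it equals $\cX$. Consequently
\begin{equation}\label{prime}
Q\Sigma Q'\ne\{0\}\quad\text{for all nonzero }Q,Q'\in\cB(\cX).
\end{equation}

We claim that $\cA$ contains a nonzero finite-rank operator. The operator $e^{tT}A$ is quasinilpotent only for $t$ in a null set. So we can choose $t$ such that $K=e^{tT}A$ and $K'=e^{-tT}A$ both have positive spectral radius. Along a common subsequence, $K^n/\|K^n\|$ and $(K')^n/\|(K')^n\|$ converge to nonzero finite-rank operators $Q$ and $Q'$. By \eqref{prime}, there are $s\in\C$ and $B\in\cA_s$ with $QBQ'\ne0$. Since
\[
K^nB(K')^n\in\cA_{nt}\cA_s\cA_{-nt}\subseteq\cA_s
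\]
for every $n$, we have $QBQ'\in\cA_s$. Multiplying by $e^{-sT}$ proves the claim.

Let $F$ be a nonzero element of $\cA$ of minimal rank $d$. Every nonzero element of $\Sigma$ has rank at least $d$. For $B\in\cA$, the operator $FB$ is nilpotent on $F\cX$, so $FBF$ has rank less than $d$. Thus $F\cA F=0$.

By \eqref{prime}, there is $B\in\cA$ for which the entire function $s\mapsto Fe^{sT}BF$ is not identically zero. Choose $s$ such that it is nonzero at both $s$ and $-s$. These two values lie in $\Sigma$, so both operators $U_\pm=Fe^{\pm sT}B$ map $F\cX$ onto itself. Hence $U_+U_-F\ne0$. But
\[
U_+U_-F=F\,(e^{sT}BFe^{-sT}B)\,F\in F\cA F=0,
\]
which is a contradiction.
\end{proof}

\begin{thm}\label{norm}
The set of all bounded operators normalizing a nonzero Volterra algebra, or a nonzero Volterra Lie algebra, is reducible. In particular, a Lie algebra of bounded operators with a nonzero Volterra ideal is reducible.
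\end{thm}

\begin{proof}
By Theorem \ref{st}, it suffices to consider a nonzero closed Volterra algebra $\cA$. Let $\cN$ be the set of operators normalizing $\cA$, and let $\cG$ be the group generated by $\{e^T:T\in\cN\}$.

Let $G=e^{T_1}\cdots e^{T_k}$ with $T_i\in\cN$, and put $G(z)=e^{zT_1}\cdots e^{zT_k}$. For small $z$, the operator $T(z)=\log G(z)$ is defined and has small norm. Let $\Phi_z$ denote conjugation by $G(z)$ on $\cB(\cX)$. Then $e^{\ad T(z)}=\Phi_z$, so $\ad T(z)=\log\Phi_z$ is a power series in $\Phi_z-1$. Since $\Phi_z$ preserves $\cA$, we have $T(z)\in\cN$. By Lemma \ref{exp}, for each $A\in\cA$ the operator $G(z)A$ is quasinilpotent for all small $z$, and hence for all $z$. In particular, $GA$ is quasinilpotent.

Thus $\cG\cA=\{GA:G\in\cG,\ A\in\cA\}$ is a Volterra semigroup. By Theorem \ref{tur} it has a nontrivial invariant subspace $\cM$. The closed span of $\cG\cA\cM$ is contained in $\cM$. It is invariant under $\cG$, and therefore under $\cN$. If it is nonzero, we are done. Otherwise $\cA\cM=0$, and the common kernel of $\cA$ is a nontrivial invariant subspace for $\cN$.
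\end{proof}

\section{Trace Conditions on a Lie Algebra of Operators}

We now pass from a trace condition on one element of a Lie algebra to information about its action on every gap.

\begin{lem}\label{engel}
Let $\cL$ be an irreducible Lie algebra of bounded operators, and let $\cI$ be an ideal consisting of compact operators. If $\|(\ad A)^nB\|^{1/n}\to0$ for all $A\in\cI$ and $B\in\cL$, then $\cI$ consists of scalars.
\end{lem}

\begin{proof}
Let $A\in\cI$, and let $\mu$ be an isolated point of $\sigma(A)$. The corresponding Riesz subspace is $\{x:\|(A-\mu)^nx\|^{1/n}\to0\}$. The identity
\[
(A-\mu)^nB=\sum_{k=0}^n\binom nk\bigl((\ad A)^kB\bigr)(A-\mu)^{n-k}
\]
shows that it is invariant under $\cL$, so it equals $\cX$. Hence $\sigma(A)$ is a single point $\mu(A)$. This point is $0$ if $\cX$ is infinite-dimensional, and $\tr(A)/\dim\cX$ otherwise. In either case the operators $A-\mu(A)$, for $A\in\cI$, form a Volterra Lie algebra normalized by $\cL$. It is zero by Theorem \ref{norm}.
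\end{proof}

For the rest of this section, $\cL$ is a closed Lie algebra of bounded operators, $\cF$ is its ideal of finite-rank operators, and a gap of $\cL$ is fixed. The next proof uses an observation of Wojty\'nski \cite{Woj} on the spectral subspaces of $\ad A$.

\begin{lem}\label{cent}
If $A\in\cL$ is compact and $\hat A$ commutes with $\hat\cF$, then $\hat A$ is a scalar.
\end{lem}

\begin{proof}
The spectrum of $\ad A$ on $\cB(\cX)$ is contained in $\sigma(A)-\sigma(A)$, so it is countable. Choose $\delta>0$ such that the circle $|z|=\delta$ misses it, and let $\Pi$ be the Riesz projection of $\ad A$ for the exterior of this circle. Then $\Pi\cL\subseteq\cL$.

Choose a finite-rank Riesz projection $P$ of $A$, possibly zero, with $r(A(1-P))<\delta/2$. Then $\Pi$ vanishes on $(1-P)\cB(\cX)(1-P)$ and commutes with left and right multiplication by $P$. So $(1-P)(\Pi B)(1-P)=0$ for every $B$, and $\Pi B$ has finite rank. Thus $\Pi\cL\subseteq\cF$.

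Let $f(z)=1/z$ outside the circle and $f(z)=0$ inside it. For $B\in\cL$ we have $f(\ad A)B\in\Pi\cL\subseteq\cF$ and $\Pi B=[A,f(\ad A)B]$. By hypothesis, $\Pi B$ therefore induces zero on the gap. It follows that
\[
\|(\ad\hat A)^n\hat B\|\le\|(\ad A)^n(1-\Pi)B\|=O(\delta^n).
\]
Since $\delta$ can be taken arbitrarily small, $\|(\ad\hat A)^n\hat B\|^{1/n}\to0$. The operators $A$ satisfying the hypothesis of the lemma form an ideal of $\cL$, and Lemma \ref{engel} applies to its image in $\hat\cL$.
\end{proof}

The use of the radical of the trace form in the next proof follows \cite[Lemma 2.3]{KST} and \cite[Section 4]{KR}.

\begin{thm}\label{lie}
Let $T\in\cL$ satisfy $\tr(T[F,G])=0$ for all $F,G\in\cF$. Then $\hat T$ commutes with $\hat\cF$. If $T$ is compact, then $\hat T$ is a scalar.
\end{thm}

\begin{proof}
Let $\cR=\{F\in\cF:\tr(FG)=0\text{ for all }G\in\cF\}$. The identity $\tr([B,F]G)=\tr(B[F,G])=-\tr(F[B,G])$ shows that $\cR$ is an ideal of $\cL$ and that $[T,\cF]\subseteq\cR$.

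Cartan's criterion, applied to the finitely generated subalgebras of $\cR$, shows that the ideal $[\cR,\cR]$ consists of nilpotent operators. By Theorem \ref{norm} it induces zero on the gap. So $\hat\cR$ is a commutative ideal of $\hat\cL$, and $(\ad\hat R)^2\hat\cL=0$ for $R\in\cR$. By Lemma \ref{engel}, $\hat\cR$ consists of scalars.

For $F\in\cF$, the commutator $[\hat T,\hat F]$ is thus a scalar of finite rank and trace zero, and so it is zero. The last assertion follows from Lemma \ref{cent}.
\end{proof}

\section{Spectral Conditions on Lie and Jordan Algebras}

In this section we treat Lie and Jordan algebras together, as Lie triple systems. We need a fact about matrices, for which we include a proof.

\begin{lem}\label{span}
Let $\fg$ be a Lie algebra of matrices with an automorphism $\theta$ such that $\theta^2=1$. Call $A\in\fg$ odd if $\theta A=-A$. Then every odd element of $[\fg,\fg]$ is a linear combination of odd nilpotent matrices in $\fg$.
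\end{lem}

\begin{proof}
Let $\mathfrak r$ be the radical of $\fg$, and choose a $\theta$-invariant Levi subalgebra $\fs$ \cite{Mos}. Then $[\fg,\fg]=\fs\oplus[\fg,\mathfrak r]$. The second summand is $\theta$-invariant and consists of nilpotent matrices. So it suffices to treat $\fs$.

We use the standard structure theory in \cite[Chapter VI]{Kna}. There is a real form $\mathfrak k\oplus\mathfrak p$ of $\fs$ on which $\theta$ is a Cartan involution, and $\mathfrak p$ spans the odd part of $\fs$ over $\C$. Every element of $\mathfrak p$ lies in a maximal abelian subspace of $\mathfrak p$, and such a subspace is spanned by its restricted coroots. Each of these coroots $H$ belongs to a standard $\mathfrak{sl}_2$-triple $(H,X,Y)$ with $Y=-\theta X$. The elements $H\pm i(X+Y)$ are odd. They are nilpotent in $\mathfrak{sl}_2(\C)$, and hence in each of its finite-dimensional representations. Their sum is $2H$.
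\end{proof}

Let $\cS$ be a Lie triple system on $\cX$. We use the graded ampliation of \cite{KST}. Write $\tilde A=A\oplus(-A)$, and on $\cX\oplus\cX$ put
\[
\cL_0=\{D\oplus D:D\in\overline{\operatorname{span}}\,[\cS,\cS]\},\qquad
\cL_1=\{\tilde A:A\in\overline\cS\}.
\]
Then $\cL=\cL_0\oplus\cL_1$ is a closed Lie algebra. Interchanging the two copies of $\cX$ gives an automorphism $\theta$ of $\cL$, whose odd elements are those of $\cL_1$. Let $\cF$ be the ideal of finite-rank operators in $\cL$. A gap $\cM/\cN$ of $\cS$ gives a gap $(\cM\oplus0)/(\cN\oplus0)$ of $\cL$, on which $\tilde A$ acts as $\hat A$. It also gives a gap in the second copy of $\cX$.

\begin{lem}\label{amp}
Let $T\in\cS$ satisfy $\tr(TE)=0$ for every nilpotent finite-rank $E\in\overline\cS$. Then $\tr(\tilde T[F,G])=0$ for all $F,G\in\cF$. In particular, if $T$ is compact, then it induces a scalar on every gap of $\cS$.
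\end{lem}

\begin{proof}
The operators $F$, $G$, $\theta F$ and $\theta G$ generate a finite-dimensional $\theta$-invariant Lie algebra $\fg\subseteq\cF$. The $\cL_0$-component of $[F,G]$ contributes nothing to the trace, since $\tilde T(D\oplus D)=TD\oplus(-TD)$. The $\cL_1$-component lies in $[\fg,\fg]$, so by Lemma \ref{span} it is a linear combination of nilpotent operators $\tilde E\in\fg$. For each of these, $\tr(\tilde T\tilde E)=2\tr(TE)=0$. The last assertion follows from Theorem \ref{lie}.
\end{proof}

\begin{thm}\label{main}
Let $\cS$ be a Lie algebra, Jordan algebra or Lie triple system of bounded operators whose closure contains a nonzero compact operator. If some non-scalar $T\in\cS$ has a spectral bound on $\cS$, then $\cS$ is reducible.
\end{thm}

\begin{proof}
Suppose that $\cS$ is irreducible, so that $\cX\oplus0$ and $0\oplus\cX$ are gaps of $\cL$. We show that $T$ is a scalar. By Lemma \ref{trace}(1), Lemma \ref{amp} applies to $T$. This settles the case where $\cX$ is finite-dimensional, so assume that it is not. By Theorem \ref{lie}, $\tilde T$ commutes with $\cF$.

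We first show that the commutant of $\cF$ is small. Let $\cA\subseteq\cB(\cX)$ be the algebra generated by the first components of the elements of $\cF$. Since $\theta\cF=\cF$, the second components generate the same algebra. The closure of $\cS$ contains a non-scalar compact operator, so $\cA\ne0$ by Lemma \ref{cent}. Since $\cS$ normalizes $\cA$, Theorem \ref{norm} shows that $\cA$ is not Volterra. As $\cA$ consists of finite-rank operators, it contains a nonzero Riesz projection $P$. Put $\cY=P\cX$. For $B\in\cS$ and $A\in\cA$,
\[
BAP=[B,A]P+A[B,P]P+APBP.
\]
So the span of $\cA\cY$ is invariant under $\cS$, and is therefore dense. The commutant $\cA'$ leaves $\cY$ invariant, and an element of $\cA'$ that vanishes on $\cY$ vanishes on $\cA\cY$. Hence $\cA'$ acts faithfully on $\cY$, and is finite-dimensional.

Let $\cC$ be the set of elements of $\cL$ that commute with $\cF$. This is a $\theta$-invariant ideal containing $\tilde T$. It is contained in $\cA'\oplus\cA'$, so it acts faithfully on $\cY\oplus\cY$. If $\tilde E\in\cC$ is nilpotent on $\cY\oplus\cY$, then $E$ is nilpotent, and Lemma \ref{trace}(2) gives $\tr(TE|_\cY)=0$. As in the proof of Lemma \ref{amp}, Lemma \ref{span} now shows that $\tilde T$ is orthogonal to $[\cC,\cC]$ for the trace form on $\cY\oplus\cY$. The orthogonal complement of $[\cC,\cC]$ in $\cC$ is an ideal, and it is solvable by Cartan's criterion. So $\tilde T$ belongs to the radical $\cR$ of $\cC$.

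By Lie's theorem, $\cR$ has a common eigenvector in $\cY\oplus0$. Thus there is a linear functional $\chi$ on $\cR$ such that
\[
\cM=\{x\in\cX\oplus0:Rx=\chi(R)x\text{ for all }R\in\cR\}
\]
is nonzero. For $B\in\cL$, conjugation by $e^{tB}$ is an automorphism of $\cC$, and so preserves $\cR$. For nonzero $x\in\cM$ and $R\in\cR$ we have
\[
Re^{tB}x=\chi(e^{-tB}Re^{tB})\,e^{tB}x.
\]
The coefficient on the right is continuous in $t$ and lies in the finite set $\sigma(R)$, so it equals $\chi(R)$. Hence $\cM$ is invariant under $\cL$, and $\cM=\cX\oplus0$. Therefore $T$ is a scalar.
\end{proof}

The same method extends the ideal theorem for Jordan algebras of compact operators in \cite{KST}.

\begin{cor}
A Jordan algebra $\cJ$ of bounded operators with a nonzero Volterra Jordan ideal is reducible.
\end{cor}

\begin{proof}
Let $T$ be a nonzero element of the ideal. For finite-rank $E\in\overline\cJ$, the operator $\{T,E\}$ is a limit of Volterra operators, so $\tr(TE)=0$. If $\cJ$ were irreducible, then $T$ would be a scalar by Lemma \ref{amp}. This is impossible, since $T$ is nonzero and quasinilpotent.
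\end{proof}

For systems of compact operators, a spectral bound on one element forces the exact spectral inclusions for that element.

\begin{thm}\label{local}
Let $\cS$ be a Lie triple system of compact operators, and let $T\in\cS$. The following are equivalent.
\begin{enumerate}
\item $T$ has a spectral bound on $\cS$.
\item $\tr(TE)=0$ for every nilpotent finite-rank $E\in\overline\cS$.
\item $T$ induces a scalar on every gap of $\cS$.
\item $\sigma(T+B)\subseteq\sigma(T)+\sigma(B)$ for all $B\in\cS$.
\item $\sigma(TB)\subseteq\sigma(T)\sigma(B)$ for all $B\in\cS$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{trace} and \ref{amp} give (1)$\Rightarrow$(2)$\Rightarrow$(3), and each of (4) and (5) clearly implies (1).

Assume (3). On any gap, $\hat T$ is a scalar belonging to $\sigma(T)$, and $\sigma(\hat B)\subseteq\sigma(B)$. So Lemma \ref{ring} gives the inclusions (4) and (5), except possibly at the point $0$. In infinite dimensions, $0$ belongs to both $\sigma(T)$ and $\sigma(B)$. In finite dimensions, Lemma \ref{ring} also holds for the point $0$.
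\end{proof}

\begin{cor}\label{tri}
Let $\cS$ be a Lie algebra, Jordan algebra or Lie triple system of compact operators. The following are equivalent.
\begin{enumerate}
\item $\cS$ is triangularizable.
\item $\cS$ has subadditive spectrum.
\item $\cS$ has submultiplicative spectrum.
\item Every element of $\cS$ has a spectral bound on $\cS$.
\item The sum of any two nilpotent finite-rank operators in $\overline\cS$ is nilpotent.
\item $\tr(EF)=0$ for all nilpotent finite-rank $E,F\in\overline\cS$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{local}, each of (2), (3) and (4) says that all elements induce scalars on all gaps. This means that all gaps are one-dimensional, which implies (1). Ringrose's theorem gives (1)$\Rightarrow$(5). Since $2\tr(EF)=\tr((E+F)^2)$ for nilpotent $E$ and $F$, (5) implies (6).

Assume (6). By Theorem \ref{local} applied to $\overline\cS$, every nilpotent finite-rank $E\in\overline\cS$ induces a scalar, and hence zero, on every gap. By Lemma \ref{ring}, $TE$ is then quasinilpotent for every $T\in\cS$. So $\tr(TE)=0$, and Theorem \ref{local} gives (4).
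\end{proof}

\section{Ideals of an Irreducible Lie Algebra of Compact Operators}

Shulman and Turovskii showed that two non-scalar ideals of an irreducible Lie algebra of compact operators have non-scalar intersection \cite[Theorem 4.32]{ST2}. We prove that in infinite dimensions the ideals are themselves irreducible. The ideal of compact operators in Example \ref{ex} is reducible, so here it matters that all the operators are compact.

\begin{thm}\label{ideal}
Let $\cL$ be an irreducible Lie algebra of compact operators on an infinite-dimensional Banach space. Then every nonzero ideal $\cI$ of $\cL$ is irreducible.
\end{thm}

\begin{proof}
Let $\cA$ be the closed algebra generated by $\cI$. It is normalized by $\cL$. Its Jacobson radical is a closed Volterra algebra invariant under conjugation by $e^T$ for all $T\in\cL$, and so is zero by Theorem \ref{norm}. In particular $\cA$ is not Volterra, and it contains nonzero finite-rank idempotents. Let $P$ be one of minimal rank. Then $P\cA P$ is a finite-dimensional semisimple algebra with no idempotents other than $0$ and $P$, so $P\cA P=\C P$. Put $\cY=P\cX$ and $\cV=\cA P$. We regard $\cV$ as a closed subspace of $\cB(\cY,\cX)$. Our aim is to prove that $\dim\cY=1$.

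Let $\mathcal Z=\{x:P\cA x=0\}$. For $A\in P\cA$ and $T\in\cL$,
\[
AT=TA+P[A,T]+[P,T]A.
\]
So $\mathcal Z$ is invariant under $\cL$. It does not contain $\cY$, and hence $\mathcal Z=0$. It follows that \emph{evaluation at any nonzero $y\in\cY$ is injective on $\cV$}. Indeed, if $A\in\cV$ and $Ay=0$, then for each $B\in\cA$ the operator $PBA\in\C P$ annihilates $y$, and so is zero. The range of $A$ therefore lies in $\mathcal Z$.

For $T\in\cL$, let $\rho(T)=PT|_\cY$. For $A\in\cV$ we have
\begin{equation}\label{D}
TA-A\rho(T)=[T,A]P\in\cV.
\end{equation}
So if $\cY_0\subseteq\cY$ is invariant under $\rho(\cL)$, then the closed span of $\cV\cY_0$ is invariant under $\cL$. This span contains $\cY_0$, and $P$ maps it onto $\cY_0$. We conclude that $\rho(\cL)$ is irreducible on $\cY$, and that $\cV\cY$ has dense span in $\cX$. In particular, $\cV$ is infinite-dimensional.

We claim that each $\rho(T)$ has only one eigenvalue. Suppose that it has eigenvectors $y$ and $y'$ with distinct eigenvalues $\beta$ and $\beta'$. The operator $D(A)=TA-A\rho(T)$ on $\cB(\cY,\cX)$ has countable spectrum, and it leaves $\cV$ invariant by \eqref{D}. Moreover,
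\[
D(A)y=(T-\beta)Ay,\qquad D(A)y'=(T-\beta')Ay'.
\]
Choose a circle with $-\beta$ inside and $-\beta'$ outside which misses the spectra of $D$, $T-\beta$ and $T-\beta'$. Let $\Pi$, $Q$ and $Q'$ be the respective Riesz projections for its interior. Then $\Pi\cV\subseteq\cV$, and
\[
(\Pi A)y=QAy,\qquad(\Pi A)y'=Q'Ay'.
\]
Since $T$ is compact, $1-Q$ and $Q'$ have finite rank. Evaluation at $y$ embeds $(1-\Pi)\cV$ in the range of $1-Q$, and evaluation at $y'$ embeds $\Pi\cV$ in the range of $Q'$. So $\cV$ is finite-dimensional. This contradiction proves the claim.

For $T,T'\in\cL$,
\[
PT(1-P)T'P=P[P,T][T',P]P\in\C P.
\]
Hence $[\rho(T),\rho(T')]-\rho([T,T'])$ is a scalar, and $\rho(\cL)+\C1$ is an irreducible Lie algebra on $\cY$. By the claim, its trace-zero elements are nilpotent. Engel's theorem now gives $\dim\cY=1$.

Finally, let $\cM\ne0$ be invariant under $\cI$, and hence under $\cA$. Since $\mathcal Z=0$, we have $P\cA\cM\ne0$, so $\cY\subseteq\cM$. Then $\cV\cY\subseteq\cM$, and $\cM=\cX$.
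\end{proof}

\begin{cor}\label{question}
Let $\cS$ be an irreducible Lie algebra, Jordan algebra or Lie triple system of compact operators on an infinite-dimensional Banach space. Then every nonzero ideal of $\cS$ is irreducible. If $\cS$ is closed, then its ideal of finite-rank operators is irreducible.
\end{cor}

\begin{proof}
Let $\cI$ be a nonzero ideal. By the Jacobi identity, each term of the chain
\[
\cI+[\cI,\cI]\ \subseteq\ \cI+[\cI,\cS]\ \subseteq\ \cS+[\cS,\cS]
\]
is a Lie algebra, and each of the first two is an ideal in the next. Two applications of Theorem \ref{ideal} show that $\cI+[\cI,\cI]$ is irreducible, and hence so is $\cI$. If $\cS$ is closed, then its finite-rank ideal is nonzero by Corollary \ref{tri}.
\end{proof}

This answers the question of Shulman and Turovskii, which is trivial in finite dimensions. It also makes available the following algebraic classification, due to Baranov \cite{Bar}; see also \cite{BS}.

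\begin{thm}\label{bar}
Let $V$ be an infinite-dimensional complex vector space, and let $\fg$ be a Lie algebra of finite-rank transformations of $V$ with no invariant linear subspaces other than $0$ and $V$. Then $\fg$ is one of the following:
\begin{enumerate}
\item $V\otimes W$, where $W$ is a space of linear functionals separating the points of $V$;
\item the trace-zero part of such a $V\otimes W$;
\item the algebra of all finite-rank transformations that are skew for a nondegenerate symmetric or alternating bilinear form on $V$.
\end{enumerate}
\end{thm}

The algebras in (2) and (3) are simple and contain copies of $\mathfrak{sl}_m$ for every $m$. The derived algebra of (1) is (2).

\begin{cor}\label{class}
Let $\cL$ be a closed irreducible Lie algebra of compact operators on an infinite-dimensional Banach space. Let $\cF$ be its ideal of finite-rank operators, and let $V$ be the span of their ranges. Then $V$ is dense, and restriction to $V$ identifies $\cF$ with one of the algebras in Theorem \ref{bar}.
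\end{cor}

\begin{proof}
By Corollary \ref{question}, $\cF$ is irreducible. So $V$ is dense, and restriction to $V$ is injective. Any nonzero $\cF$-invariant linear subspace $V_0\subseteq V$ is dense as well. For $F\in\cF$, the space $FV_0$ is then dense in the finite-dimensional space $F\cX$, so $F\cX=FV_0\subseteq V_0$. Hence $V_0=V$, and Theorem \ref{bar} applies.
\end{proof}

For Lie algebras of compact operators in infinite dimensions, this allows a larger error term in \eqref{add}. The range of exponents below is the best possible, since for $\alpha=1$ every $T$ satisfies such an inequality.

\begin{cor}
Let $\cL$ be a Lie algebra of compact operators on an infinite-dimensional Banach space, and let $0<\alpha<1$. If some nonzero $T\in\cL$ satisfies
\[
r(T+B)\le C\,(1+r(B)+\|B\|^\alpha)\quad\text{for all }B\in\cL,
\]
then $\cL$ is reducible.
\end{cor}

\begin{proof}
Suppose that $\cL$ is irreducible, and let $\cF$ be the finite-rank ideal of $\overline\cL$. By Corollary \ref{class}, $\fg=[\cF,\cF]$ is of type (2) or (3). Fix an odd $n$ with $n/(n+1)>\alpha$. For nilpotent $E\in\fg$, the proof of Lemma \ref{trace} gives $r(T+\lambda E)=O(|\lambda|^\alpha)$. So $\tr(TE^n)=0$ by Lemma \ref{growth}.

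Since $n$ is odd, the operators $E^n$ belong to $\fg$. They are not all zero, because $\fg$ contains $\mathfrak{sl}_m$ for every $m$. Their span is invariant under conjugation by $e^{tF}$ for $F\in\fg$. Each orbit of such a one-parameter group lies in a finite-dimensional space, so we may differentiate at $t=0$ and conclude that the span is an ideal of $\fg$. By simplicity it equals $\fg$. Hence $\tr(T[F,G])=0$ for all $F,G\in\cF$. By Theorem \ref{lie}, the compact operator $T$ is a scalar, so $T=0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aup} B. Aupetit, \emph{A Primer on Spectral Theory}, Springer, New York, 1991.

\bibitem{Bar} A. A. Baranov, Finitary simple Lie algebras, \emph{J. Algebra} 219 (1999), 299--329.

\bibitem{BS} A. A. Baranov and H. Strade, Finitary Lie algebras, \emph{J. Algebra} 254 (2002), 173--211.

\bibitem{KR} M. Kennedy and H. Radjavi, Spectral conditions on Lie and Jordan algebras of compact operators, \emph{J. Funct. Anal.} 256 (2009); arXiv:0803.4361.

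\bibitem{KST} M. Kennedy, V. S. Shulman and Yu. V. Turovskii, Invariant subspaces of subgraded Lie algebras of compact operators, \emph{Integral Equations Operator Theory} 63 (2009); arXiv:0803.3213.

\bibitem{Kna} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, Boston, 2002.

\bibitem{Lom} V. I. Lomonosov, Invariant subspaces for the family of operators which commute with a completely continuous operator, \emph{Funct. Anal. Appl.} 7 (1973), 213--214.

\bibitem{Mos} G. D. Mostow, Fully reducible subgroups of algebraic groups, \emph{Amer. J. Math.} 78 (1956), 200--221.

\bibitem{MT} T. S. Motzkin and O. Taussky, Pairs of matrices with property L, \emph{Trans. Amer. Math. Soc.} 73 (1952), 108--114.

\bibitem{RR} H. Radjavi and P. Rosenthal, \emph{Simultaneous Triangularization}, Springer, New York, 2000.

\bibitem{Read} C. J. Read, A solution to the invariant subspace problem on the space $\ell_1$, \emph{Bull. London Math. Soc.} 17 (1985), 305--317.

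\bibitem{ST1} V. S. Shulman and Yu. V. Turovskii, Joint spectral radius, operator semigroups, and a problem of W. Wojty\'nski, \emph{J. Funct. Anal.} 177 (2000), 383--441.

\bibitem{ST2} V. S. Shulman and Yu. V. Turovskii, Invariant subspaces of operator Lie algebras and Lie algebras with compact adjoint action, \emph{J. Funct. Anal.} 223 (2005), 425--508.

\bibitem{Tur} Yu. V. Turovskii, Volterra semigroups have invariant subspaces, \emph{J. Funct. Anal.} 162 (1999), 313--322.

\bibitem{Woj} W. Wojty\'nski, Banach--Lie algebras of compact operators, \emph{Studia Math.} 59 (1976/77), 263--273.

\end{thebibliography}

\end{document}
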